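\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\title{Global Equilibrium Selection by Dividend Injection:\\ A Two-Cycle Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirano and Toda propose to select among the equilibria of a pure bubble model by attaching small dividends to the asset. In Tirole's model, this is known to work locally when intertemporal substitution is strong enough, and globally when saving increases with the interest rate. We remove both restrictions. If old-age consumption is normal, small dividends make every equilibrium asymptotically bubbly, whatever the initial capital. If temporary equilibrium is also unique, then the equilibrium is unique if and only if the pure bubble economy has no cycle of period two, which is an explicit inequality in one variable. The equilibrium then converges to the bubbly steady state. Otherwise a continuum of equilibria survives. With Cobb-Douglas production, the criterion holds for all such preferences if the capital share is at least $1/3$, and this constant is sharp. A counterexample shows that uniqueness of temporary equilibrium cannot be dropped.

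\medskip
\noindent\textbf{Keywords:} bubble, cycle, dividend, global determinacy, income effect, overlapping generations.

\medskip
\noindent\textbf{JEL codes:} D53, E32, E44, G12.
\end{abstract}

\section{Introduction}

A pure bubble is an asset that trades at a positive price although it never pays anything. Models that admit such an asset tend to have many equilibria. In the overlapping generations (OLG) model of \citet{Tirole1985}, the saddle path to the bubbly steady state coexists with a continuum of paths on which the bubble fades away. \citet{HT2026} propose a remedy that they call dividend injection. The asset is given a small dividend whose growth rate $G_d$ lies between the interest rate $R_f$ of the fundamental steady state and the growth rate $G$ of the economy. Their Theorem 2 shows that no equilibrium of Tirole's model then converges to the fundamental steady state. It also shows that, if the elasticity of intertemporal substitution (EIS) exceeds a certain bound, exactly one equilibrium converges to the bubbly steady state from nearby initial conditions.

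As those authors point out, this leaves room for equilibria that converge to neither steady state. \citet{PT2026a,PT2026b} obtain global results, but their uniqueness and bubble necessity theorems assume that saving increases with the interest rate. For isoelastic utility this means an EIS of at least one. It has remained unclear what dividend injection achieves when income effects dominate.

In this paper we give a necessary and sufficient condition for it to select a unique equilibrium. Theorem \ref{thm:elim} shows that the elimination of fundamental equilibria needs no restriction on how saving responds to the interest rate: from any initial capital, small dividends make every equilibrium asymptotically bubbly. Theorem \ref{thm:main}, the main result, assumes in addition that temporary equilibrium is unique. This holds if saving increases with the interest rate, and it holds regardless of income effects if capital income increases with capital. The theorem states that \emph{the equilibrium is unique if and only if the pure bubble economy has no cycle of period two}. In that case the equilibrium converges to the bubbly steady state, and it approaches the pure bubble saddle path uniformly as dividends vanish. In the opposite case there is a continuum of equilibria.

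The criterion has three useful features.
\begin{enumerate}
\item It is an inequality in one variable that involves only the saving and production functions.
\item It needs no genericity assumption. Neither the bubbly steady state nor the cycles have to be hyperbolic.
\item It often holds without any bound on the EIS. With Cobb-Douglas production, a capital share of at least $1/3$ suffices for all preferences with normal old-age consumption. For isoelastic utility and full depreciation, a share of $7-4\sqrt3\approx0.072$ suffices. Both constants are sharp.
\end{enumerate}

One would like the criterion to hold without the assumption on temporary equilibrium. We show that it does not (Proposition \ref{prop:counter}). Two matters are left open. We consider only perfect foresight equilibria, not sunspots. And when dividends are so large that capital tends to zero in every equilibrium, we make no claim about uniqueness.

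\S\ref{sec:example} explains the role of two-cycles in an endowment economy. \S\ref{sec:main} states the results and \S\ref{sec:app} applies them. The longer proofs are in Appendix \ref{sec:proof}.

\subsection{Related literature}

The idea that dividends can make a bubble necessary goes back to \citet{Wilson1981} and \citet{Tirole1985}, and \citet{HT2025} prove it in considerable generality. \citet{HT2024} study local determinacy in Tirole's model. The closest work is by Pham and Toda. \citet{PT2026a} show that Tirole's Proposition 1(c) is false because capital may collapse to zero, and they restore it for large initial capital and small dividends. \citet{PT2026b} classify the equilibrium set for arbitrary initial capital. When $R_f<G_d<G$, they find a unique equilibrium, which collapses below a threshold of initial capital and is asymptotically bubbly above it. These results rest on the fact that equilibria are ordered by the initial asset price, which can fail when saving is not monotone. Under their assumption our criterion holds automatically (Proposition \ref{prop:suff}), so Theorem \ref{thm:main} extends their uniqueness result outside the collapse regime. \citet{BLP2025} prove bubble necessity without monotone saving in exchange economies, by showing that low asset demand is absorbing. We use the same idea in Lemma \ref{lem:bound}, where capital must be controlled as well.

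Cycles caused by income effects are studied by \citet{Grandmont1985} and \citet{AG1986} in economies without capital. \citet{Jullien1988} shows that they also arise in the pure bubble version of Tirole's model, and reduces its long-run dynamics to an invariant curve. Our use of increasing capital income and the first step of Lemma \ref{lem:entire} are in the spirit of his analysis. The model for our criterion is the theorem of \citet{Coppel1955} that every orbit of a continuous self-map of a compact interval converges if there is no orbit of period two. Our system is planar and non-autonomous, and uniqueness requires more than convergence, so we argue directly. We also borrow the comparison of price ratios across equilibria from \citet{Tirole1985} and \citet{PT2026a}, and we use the classical Lyapunov--Perron method in Lemma \ref{lem:shadow}.

\section{Motivating example}\label{sec:example}

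Consider an OLG economy without capital or growth in which only the young have an endowment. Let $s(R)>0$ be saving at the gross interest rate $R$, and suppose old-age consumption $Z(R)=Rs(R)$ is strictly increasing. The price of a pure bubble satisfies $p_t=s(R_{t+1})$ and $p_{t+1}=Z(R_{t+1})$. The returns $\rho>1$ and $1/\rho$ can alternate in equilibrium exactly when $Z(\rho)=s(1/\rho)$. Suppose instead that
\begin{equation}
Z(\rho)>s(1/\rho)\quad\text{for all }\rho>1.\label{eq:ex}
\end{equation}

Then there is no cycle of any period. To see this, suppose a cycle has maximum price $M$ and minimum price $m\in(0,M)$. Choose dates at which the price falls from $M$ and rises from $m$, and let $R<1<R'$ be the corresponding returns. Then $s(R)=M$, $Z(R)\ge m$, $s(R')=m$, and $Z(R')\le M$. If $RR'\ge1$, then
\[Z(1/R)\le Z(R')\le M=s(R).\]
If $RR'<1$, then
\[s(1/R')=R'Z(1/R')\ge R'Z(R)\ge R'm=Z(R').\]
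Both contradict \eqref{eq:ex}.

The argument never uses monotonicity of $s$. Dividends keep the price away from zero, and an inequality like \eqref{eq:ex} then stops it from oscillating. With capital, we must also control a second state variable and pass from convergence to uniqueness.

\section{Global selection by dividend injection}\label{sec:main}

\subsection{Setup}

The economy is that of \citet{Diamond1965} with a long-lived asset. Generation $t$ has $G^t$ members, who work when young and have utility $U(c^y,c^o)$. Output per worker, including undepreciated capital, is $f(k)$. The wage is $\omega(k)=f(k)-kf'(k)$, and the gross interest rate between $t-1$ and $t$ is $R_t=f'(k_t)$.

\begin{asmp}\label{a:f}
$f:(0,\infty)\to(0,\infty)$ is $C^2$, $f''<0<f'$, $f'(0)=\infty$, and $f'(\infty)<G$.
\end{asmp}

\begin{asmp}[Normality]\label{a:U}
$U$ is quasi-concave and $C^1$ on $\R_{++}^2$ with positive partial derivatives. For all $w,R>0$, the function $s\mapsto U(w-s,Rs)$ has a unique maximizer $s(w,R)\in(0,w)$, which is $C^1$ and satisfies $s_w>0$.
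\end{asmp}

Old-age consumption $Z(w,R)\coloneqq Rs(w,R)$ is strictly increasing in $w$, and hence in $R$ by the Slutsky equation. Moreover $Z(w,R)\to\infty$ as $R\to\infty$. Otherwise consumption would converge to a point of $\R_{++}^2$ while $U_1/U_2=R$ diverges.

The asset is in unit supply, pays $D_t\ge0$, and has price $P_t\ge0$. Its fundamental value is $V_t=\sum_{j\ge1}D_{t+j}/(R_{t+1}\dotsb R_{t+j})$. Let $p_t=P_t/G^t$, $d_t=D_t/G^t$, and $G_d=\limsup_tD_t^{1/t}$. Define
\[\rho(k)=\frac{f'(k)}G,\qquad S(k,k')=s(\omega(k),f'(k'))-Gk',\qquad Q(k,k')=\rho(k')S(k,k').\]
Thus $S$ is saving in excess of investment, and $Q$ is its detrended value one period later. A \emph{solution} is a sequence $x_t=(k_t,p_t)$ with $k_t>0$ and $p_t\ge0$ that satisfies market clearing and no arbitrage,
\begin{equation}
p_t=S(k_t,k_{t+1}),\qquad p_{t+1}+d_{t+1}=\rho(k_{t+1})p_t,\label{eq:sys}
\end{equation}
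on some interval of dates. In particular $Q(k_t,k_{t+1})=p_{t+1}+d_{t+1}$. An \emph{equilibrium} is a solution on $t\ge0$ with the given initial capital $k_0$. The \emph{pure bubble} economy has $d_t\equiv0$.

Subscripts on $S$ and $Q$ denote partial derivatives. We have $S_1,Q_1>0$ and
\begin{equation}
S(k,k')<\omega(k)-Gk',\qquad Q(k,k')=\frac1GZ(\omega(k),f'(k'))-k'f'(k').\label{eq:SQ}
\end{equation}
Since $k'f'(k')\le f(k')$, it follows that $Q(k,k')\to\infty$ as $k'\to0$. Define $k_b$ by $f'(k_b)=G$.

\begin{asmp}[Low interest rate]\label{a:low}
$S(k,k)>0$ for all $k\le k_b$.
\end{asmp}

This says that the bubbly steady state $x^*=(k_b,p_b)$ has a positive price $p_b=S(k_b,k_b)$, and that every fundamental steady state has an interest rate below $G$. Let $k_f>k_b$ be the smallest zero of $k\mapsto S(k,k)$, which exists because $S(k,k)<0$ for large $k$. Let $R_f=f'(k_f)<G$. Since $S_1>0$,
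\begin{equation}
S(k,k')>0\quad\text{whenever }k'\le k\text{ and }k'<k_f.\label{eq:pos}
\end{equation}

\subsection{Elimination of fundamental equilibria}

A solution \emph{collapses} if $k_t\to0$. It is \emph{regular} if from some date on it stays in a compact subset of $\R_{++}^2$.

\begin{thm}[Global bubble necessity]\label{thm:elim}
Suppose Assumptions \ref{a:f}--\ref{a:low} hold and $R_f<G_d<G$.
\begin{enumerate}
\item Every equilibrium either collapses or is regular. In a regular equilibrium $V_t/P_t\to0$, so the bubble per capita is bounded away from zero in the long run.
\item For every $k_0>0$ there is $\bar d>0$, depending only on $(U,f,G,k_0)$, such that no equilibrium collapses if $\sup_{t\ge1}d_t\le\bar d$.
\end{enumerate}
\end{thm}

The restriction on the size of dividends in (ii) cannot be removed, by the examples of \citet{PT2026a}.

\subsection{Uniqueness of equilibrium}

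The next assumption says that current capital and next period's asset payoff determine investment.

\begin{asmp}[Unique temporary equilibrium]\label{a:temp}
For all $k>0$ and $q\ge0$, at most one $k'>0$ satisfies $Q(k,k')=q$.
\end{asmp}

It holds if $S_2<0$ everywhere, and in particular if $s_R\ge0$. By \eqref{eq:SQ}, it also holds for all preferences satisfying Assumption \ref{a:U} if $kf'(k)$ is nondecreasing.

A \emph{two-cycle} is a pure bubble solution with $p_t>0$ and $k_{t+2}=k_t\ne k_{t+1}$ for all $t$. For $h\ge k_b$, define $\hat h\le k_b$ by $f'(h)f'(\hat h)=G^2$, and let
\begin{equation}
\Delta(h)\coloneqq Q(h,\hat h)-S(\hat h,h).\label{eq:Delta}
\end{equation}
Note that $\Delta(k_b)=0$. The analogue of \eqref{eq:ex} is $\Delta>0$ on $(k_b,\infty)$.

\begin{lem}\label{lem:cycle}
Under Assumptions \ref{a:f}--\ref{a:low}, there is no two-cycle if and only if $\Delta(h)>0$ for all $h>k_b$.
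\end{lem}

\begin{proof}
Along a two-cycle, prices have period two, so the product of the two interest rates is $G^2$. Hence capital alternates between some $h>k_b$ and $\hat h$, and \eqref{eq:sys} gives $\Delta(h)=0$. Conversely, a zero $h>k_b$ of $\Delta$ yields a two-cycle, whose prices are positive because $S(h,\hat h)>0$ by \eqref{eq:pos}. Finally, $\Delta$ is continuous, and it is positive for large $h$ because $S(\hat h,h)<\omega(k_b)-Gh$.
\end{proof}

We say that a sequence converges \emph{geometrically} if its distance from the limit is $O(\theta^t)$ for some $\theta<1$.

\begin{thm}[Two-cycle criterion]\label{thm:main}
Suppose Assumptions \ref{a:f}--\ref{a:temp} hold and $R_f<G_d<G$. An equilibrium exists for every $k_0>0$. Fix $k_0$ for which some equilibrium does not collapse. Then the following statements are equivalent.
\begin{enumerate}[(a)]
\item The equilibrium is unique.
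\item Every equilibrium converges to $x^*$.
\item The pure bubble economy has no two-cycle.
\item $\Delta(h)>0$ for all $h>k_b$.
\end{enumerate}
If they hold, the convergence is geometric. If they fail, there is a continuum of equilibria; if moreover no equilibrium collapses, then every two-cycle is the limit of some equilibrium.
\end{thm}

By Theorem \ref{thm:elim}, the hypothesis on $k_0$ holds for any initial capital once dividends are small. For dividends of any size, the proof shows that if it holds at $k_0$, then it holds at every larger initial capital. Statements (c) and (d) involve neither the dividends nor $k_0$.

To compare with the local theorem of \citet{HT2026}, let $r=-p_bf''(k_b)/G>0$. Since $d\hat h/dh=-1$ at $k_b$,
\begin{equation}
\Delta'(k_b)=2S_1-2S_2+r,\label{eq:Dprime}
\end{equation}
with derivatives evaluated at $(k_b,k_b)$. Their bound on the EIS is equivalent to $S_2<0$ at this point, and so it implies $\Delta'(k_b)>0$ with room to spare. When their inequality $S_2<0$ holds everywhere, so does (d), by Proposition \ref{prop:suff} below.

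The next result identifies which pure bubble equilibrium is selected.

\begin{cor}[Vanishing dividends]\label{cor:limit}
Suppose Assumptions \ref{a:f}--\ref{a:temp} hold and there is no two-cycle. For each $k_0>0$, the pure bubble economy has exactly one equilibrium $x^0$ with $\liminf_tp_t>0$, and $x_t^0\to x^*$. Take dividend sequences $d^n$, each satisfying $R_f<G_d<G$, with $\sup_{t\ge1}d_t^n\to0$. For large $n$ the equilibrium $x^n$ is unique, and $\sup_t|x_t^n-x_t^0|\to0$.
\end{cor}

\subsection{Sharpness of the assumptions}

When the fundamental steady state is unique and nondegenerate, we can determine exactly how slowly dividends may grow. \citet{BLP2025} use a similar summability condition in exchange economies, and part (ii) adapts Theorem 1 of \citet{PT2026b}.

\begin{prop}\label{prop:div}
Suppose Assumptions \ref{a:f}--\ref{a:temp} hold, $G_d<G$, $k_f$ is the only zero of $k\mapsto S(k,k)$, and $S_1+S_2<0$ at $(k_f,k_f)$.
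\begin{enumerate}
\item If $\sum_tD_t/R_f^t=\infty$, Theorems \ref{thm:elim} and \ref{thm:main} hold without the hypothesis $G_d>R_f$.
\item If $\sum_tD_t/R_f^t<\infty$, then for every $k_0$ there is an equilibrium with $P_0=V_0$.
\end{enumerate}
\end{prop}

In particular, for $D_t=D_0G_d^t$ with $D_0>0$, the endpoint $G_d=R_f$ is admissible and no smaller growth rate is. Finally, Theorem \ref{thm:main} is false without Assumption \ref{a:temp}.

\begin{prop}\label{prop:counter}
There is an economy that satisfies Assumptions \ref{a:f}--\ref{a:low}, has no two-cycle, and has the following property. For every $G_d\in(R_f,G)$ there are arbitrarily small $D_0>0$ such that, with $D_t=D_0G_d^t$ and some $k_0$ in a fixed compact subset of $(0,\infty)$, an equilibrium converges to a cycle of period three.
\end{prop}

\section{Applications}\label{sec:app}

\subsection{Conditions on primitives}

\begin{prop}\label{prop:suff}
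Under Assumptions \ref{a:f}--\ref{a:low}, each of the following conditions implies both Assumption \ref{a:temp} and the absence of two-cycles.
\begin{enumerate}
\item $S_2<0$ everywhere.
\item $kf'(k)$ is nondecreasing, and $\sqrt R\,s(w,R)$ is nondecreasing in $R$.
\item $f(0+)=0$ and $k^{2/3}f'(k)$ is nondecreasing.
\end{enumerate}
\end{prop}

\begin{proof}
Assumption \ref{a:temp} holds by the remarks that follow it. Fix $h>k_b$, and write $l=\hat h$ and $\rho=\rho(l)>1$. Under (i), $Q(h,l)>S(h,l)>S(l,l)>S(l,h)$, so $\Delta(h)>0$. For the other cases, write
\begin{equation}
\Delta(h)=\rho s_H-s_L+G(h-\rho l),\qquad s_H=s(\omega(h),G\rho),\quad s_L=s(\omega(l),G/\rho).\label{eq:Dexp}
\end{equation}
Under (ii), $\rho s_H>s_L$ and $h\ge\rho^2l$, so $\Delta(h)>0$.

Under (iii), $h\ge\rho^3l$ and $f(l)\le l^{2/3}f'(l)\int_0^lk^{-2/3}\,dk=3lf'(l)$. Hence $s_L<\omega(l)\le2G\rho l$. Monotonicity of $Z$ gives $\rho s_H>s_L/\rho$. Therefore
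\[\Delta(h)>-(1-1/\rho)2G\rho l+G(\rho^3-\rho)l=Gl(\rho-1)^2(\rho+2)>0.\qedhere\]
\end{proof}

Condition (i) includes the case $s_R\ge0$ of \citet{PT2026a,PT2026b}. If $U=u(c^y)+v(c^o)$ with $u,v$ smooth and strictly concave, the elasticity of $Z$ in $R$ is $(1+a)/(\gamma+a)$, where $a=-su''/u'$ and $\gamma=-c^ov''/v'$. So the second half of (ii) holds whenever $\gamma\le2$. Condition (iii) places no further restriction on preferences.

\subsection{Cobb-Douglas production}

Let $f(k)=Ak^\alpha+(1-\delta)k$, where $A>0$, $\alpha\in(0,1)$, $\delta\in[0,1]$, and $1-\delta<G$. Assumptions \ref{a:f} and \ref{a:temp} hold automatically, so the outcome of dividend injection depends only on whether there is a two-cycle.

\begin{prop}\label{prop:CD}
Consider preferences that satisfy Assumptions \ref{a:U} and \ref{a:low}.
\begin{enumerate}
\item If $\alpha\ge1/3$, there is no two-cycle. For each $\alpha<1/3$, there is such an economy with $\delta=1$ that has a two-cycle.
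\item Let $\delta=1$ and $U=u(c^y)+\beta u(c^o)$, where $u'(c)=c^{-1/\varepsilon}$ and $\varepsilon,\beta>0$. If
\begin{equation}
2(1-\varepsilon)(1-\sqrt\alpha)^2\le1+\alpha,\label{eq:CES}
\end{equation}
there is no two-cycle. If \eqref{eq:CES} fails, there is a $\beta$ for which Assumption \ref{a:low} holds and a two-cycle exists.
\end{enumerate}
\end{prop}

Inequality \eqref{eq:CES} holds for every $\varepsilon>0$ exactly when $\alpha\ge7-4\sqrt3$. In this standard specification, therefore, dividend injection selects the saddle path at conventional capital shares however low the EIS is.

\section{Conclusion}

In Tirole's model, dividend injection removes the equilibria in which the bubble fades under little more than normality. Whether a single equilibrium remains is a property of the unperturbed economy. When temporary equilibrium is unique, two-cycles are the only obstruction, and they can be detected by signing one function of one variable. An analogous criterion for sunspot equilibria would have to account for portfolio choice between capital and a risky bubble, which we have not attempted.

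\appendix
\section{Proofs}\label{sec:proof}

Assumptions \ref{a:f}--\ref{a:low} are in force throughout, except where we verify them for an example. Given $k_0$, take $\bar k\ge k_0$ with $f(\bar k)\le G\bar k$; every large $\bar k$ will do. By \eqref{eq:sys}, \eqref{eq:SQ}, and induction, every equilibrium satisfies
\begin{equation}
k_t\le\bar k,\qquad p_t<\omega(k_t)\le\bar p\coloneqq f(\bar k).\label{eq:upper}
\end{equation}

\subsection{Proof of Theorem \ref{thm:elim}}

\begin{lem}\label{lem:bound}
For each $a\in(0,k_b)$ there is $\bar d(a)>0$ with the following property. For each $\bar k>a$ with $f(\bar k)\le G\bar k$, there is a compact set $X\subset\R_{++}^2$ such that every equilibrium with $k_0\in(a,\bar k]$ and $\sup_{t\ge1}d_t\le\bar d(a)$ satisfies one of the following.
\begin{enumerate}[(I)]
\item $x_t\in X$ for all $t$.
\item $p_t\to0$ geometrically and $\liminf_tk_t\ge k_f$.
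\end{enumerate}
\end{lem}

\begin{proof}
\step{1}{Capital is bounded away from zero.}
Let $\mu=\inf_{k'\le a}Q(a,k')$. This is positive by \eqref{eq:pos} and $Q(a,0+)=\infty$. Put $q=\mu/\rho(a)$ and $\bar d(a)=\mu-q>0$. Suppose $k_{t+1}\le a$ and $p_{t+1}\le q$. Then
\[Q(k_t,k_{t+1})=p_{t+1}+d_{t+1}\le\mu\le Q(a,k_{t+1}),\]
so $k_t\le a$. Also $p_t\le\mu/\rho(a)=q$. Going back to date $0$ contradicts $k_0>a$. Hence at every date $k_t>a$ or $p_t>q$, and \eqref{eq:upper} gives $\omega(k_t)\ge\underline w\coloneqq\min\{\omega(a),q\}$. By \eqref{eq:SQ},
\[Z(\underline w,f'(k_{t+1}))\le G(2\bar p+\bar d(a)).\]
Since $Z(\underline w,\infty)=\infty$, there is $\underline k\in(0,a]$, depending only on $a$ and $\bar k$, with $k_t\ge\underline k$ for all $t$.

\step{2}{A low enough price leads to (II).}
For each $c\in(k_b,k_f)$ there is $\eta>0$ such that, for $k,k'\in[\underline k,\bar k]$,
\begin{equation}
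S(k,k')\le\eta\implies k'\ge\min\{k+\eta,c\}.\label{eq:trap}
\end{equation}
Otherwise compactness would give $k'\le\min\{k,c\}$ with $S(k,k')\le0$, contrary to \eqref{eq:pos}.

Fix one such pair $(c,\eta)$ and an integer $n\ge c/\eta$, and let $\underline p=\eta/\rho(\underline k)^n$. Suppose $p_\tau<\underline p$ for some $\tau$. Since $p_{t+1}\le\rho(\underline k)p_t$ and $\rho(\underline k)>1$, we have $p_t\le\eta$ for $\tau\le t\le\tau+n$. Then \eqref{eq:trap} gives $k_{\tau+n}\ge c$. By induction, for all $t\ge\tau+n$ we have $p_t\le\eta$, $k_{t+1}\ge c$, and $p_{t+1}\le\rho(c)p_t$. As $\rho(c)<1$, the price tends to zero geometrically. Applying \eqref{eq:trap} at late dates with $c$ arbitrarily close to $k_f$ gives (II).

If there is no such $\tau$, then (I) holds with $X=[\underline k,\bar k]\times[\underline p,\bar p]$.
\end{proof}

We now prove the theorem. No arbitrage gives $D_t\le R_1\dotsb R_tP_0$. Under (II) this implies $G_d\le R_f$, so (II) is impossible. Part (ii) follows by taking $a<\min\{k_0,k_b\}$.

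For (i), take an equilibrium that does not collapse. Since $d_t\to0$, there are $a\in(0,k_b)$ and $\tau$ with
\begin{equation}
k_\tau>a,\qquad\sup_{t>\tau}d_t\le\bar d(a).\label{eq:open}
\end{equation}
By Lemma \ref{lem:bound} applied from date $\tau$, any equilibrium satisfying \eqref{eq:open} is regular. Iterating the no-arbitrage condition, as in \citet{Montrucchio2004}, gives
\[1-V_t/P_t=\prod_{j>t}(1+d_j/p_j)^{-1}\]
for large $t$. In a regular equilibrium this tends to one, because $\sum_jd_j<\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:order}, \ref{lem:set}, \ref{lem:entire}, and \ref{lem:unique} use Assumption \ref{a:temp}; Lemma \ref{lem:shadow} does not.

The function $Q(k,\cdot)$ is infinite at $0+$ and negative for large arguments. So for $q\ge0$ the equation $Q(k,k')=q$ has exactly one solution $k'=g(k,q)$, and
\begin{equation}
Q(k,k')>q\ \text{ if }k'<g(k,q),\qquad Q(k,k')<q\ \text{ if }k'>g(k,q).\label{eq:sign}
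\end{equation}
It follows that $g$ is continuous, increasing in $k$, and decreasing in $q$. We order $\R^2$ coordinatewise and call $x,x'$ \emph{comparable} if $x\le x'$ or $x'\le x$. The first lemma says that this order is preserved backward in time.

\begin{lem}\label{lem:order}
Let $x,x'$ be solutions with the same dividends. If $x_{t+1}\le x_{t+1}'$, then $x_t\le x_t'$. If also $x_{t+1}\ne x_{t+1}'$, then $k_t<k_t'$.
\end{lem}

\begin{proof}
The formula $p_t=(p_{t+1}+d_{t+1})/\rho(k_{t+1})$ gives $p_t\le p_t'$. By \eqref{eq:sign},
\[Q(k_t',k_{t+1})\ge Q(k_t',k_{t+1}')=p_{t+1}'+d_{t+1}\ge p_{t+1}+d_{t+1}=Q(k_t,k_{t+1}).\]
One inequality is strict if $x_{t+1}\ne x_{t+1}'$. Now use $Q_1>0$.
\end{proof}

In particular, two solutions with the same $k_0$ that are comparable at some date $t\ge1$ coincide up to that date.

\begin{lem}\label{lem:set}
Fix $k_0>0$ and the dividends.
\begin{enumerate}
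\item The set $E$ of equilibria is nonempty, compact, and connected in the product topology.
\item If $y$ is a solution on $t\ge T$, where $T\ge0$, then some $x\in E$ is comparable with $y$ at every date $t\ge T$.
\item If $x$ and $y$ in (ii) are regular and $\sum_td_t<\infty$, then $x_t-y_t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A price sequence in $[0,\bar p]$ determines capital continuously through $k_{t+1}=g(k_t,p_{t+1}+d_{t+1})$. Then $0\le S(k_t,k_{t+1})\le\bar p$ and $\underline k_t\le k_t\le\bar k$, where $\underline k_0=k_0$ and $\underline k_{t+1}=g(\underline k_t,\bar p+d_{t+1})>0$.

Fix $N\ge1$ and $p_N\in[0,\bar p]$. By Brouwer's theorem, the map $(p_t)_{t<N}\mapsto(S(k_t,k_{t+1}))_{t<N}$ has a fixed point, which gives a solution on $0\le t\le N$. Two such solutions have the same $p_N$, so they are comparable at $N$ and therefore coincide. By compactness, this unique solution is continuous in $p_N$.

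Let $E_N$ be the set of price sequences in $[0,\bar p]$ that satisfy \eqref{eq:sys} for $t<N$. It is homeomorphic to $[0,\bar p]^{\{N,N+1,\dots\}}$, so it is nonempty, compact, and connected. The sets $E_N$ decrease, and hence their intersection has the same three properties. This intersection is homeomorphic to $E$.

(ii) Take $\bar k$ so large that \eqref{eq:upper} also holds for $y$. For $N>T$, let $x^N$ be the solution on $0\le t\le N$ whose price at date $N$ equals that of $y$. By Lemma \ref{lem:order}, $x^N$ is comparable with $y$ for $T\le t\le N$. Any pointwise limit point of $(x^N)$ is the required equilibrium.

(iii) One of $x_t\le y_t$ and $y_t\le x_t$ holds infinitely often, and hence for all $t\ge T$. For large $t$, both solutions satisfy
\[\log p_{t+1}-\log p_t=\log\rho(k_{t+1})-\log(1+d_{t+1}/p_{t+1}).\]
Subtract one identity from the other and sum over $t$. The differences of $\log\rho(k_t)$ have constant sign and bounded partial sums, so they tend to zero. Hence the difference in capital tends to zero. So does the difference in prices, since $p_t=S(k_t,k_{t+1})$.
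\end{proof}

The next lemma extends the argument of \S\ref{sec:example}.

\begin{lem}\label{lem:entire}
Suppose $\Delta>0$ on $(k_b,\infty)$. A pure bubble solution that is defined for all $t\in\mathbb Z$ and stays in a compact set $X\subset\R_{++}^2$ is constant and equal to $x^*$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of points visited by such solutions, and suppose it is nonempty. By a diagonal argument $\Lambda$ is compact, and each of its points has a successor in $\Lambda$.

\step{1}{No two distinct points of $\Lambda$ are comparable.}
Suppose two such solutions have $x_0\le x_0'$ and $x_0\ne x_0'$. By Lemma \ref{lem:order}, $k_t<k_t'$ and $\pi_t\coloneqq p_t'/p_t\ge1$ for $t<0$. Moreover
\[\pi_{t-1}=\pi_t\,\rho(k_t)/\rho(k_t')>\pi_t\qquad(t<0).\]
Since $\pi_t$ is bounded, it has a limit greater than one as $t\to-\infty$. Hence $\rho(k_t)/\rho(k_t')\to1$, and so $k_t'-k_t\to0$. But then $p_t'-p_t=S(k_t',k_{t+1}')-S(k_t,k_{t+1})\to0$, so $\pi_t\to1$, a contradiction.

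\step{2}{$\Lambda=\{x^*\}$.}
By Step 1, $\Lambda$ contains a point $(l,M)$ with the least capital and the highest price, and a point $(h,m)$ with the most capital and the lowest price. Let $a$ and $b$ be the capital stocks of successors of these two points. Then
\[S(l,a)=M,\qquad Q(l,a)=\rho(a)M\in[m,M],\qquad Q(h,b)=\rho(b)m\in[m,M].\]
Hence $l\le b\le k_b\le a\le h$.

If $a=k_b$, then $(k_b,M)\in\Lambda$, so $l=b=k_b$ by Step 1. If $b=k_b$, then $(k_b,m)\in\Lambda$, so $h=a=k_b$. Either equality therefore gives $l=h=k_b$ and $\Lambda=\{x^*\}$. It remains to exclude $b<k_b<a$.

If $\rho(a)\rho(b)\ge1$, then $\hat a\ge b\ge l$. By \eqref{eq:sign},
\[Q(a,\hat a)\le Q(h,\hat a)\le Q(h,b)\le M=S(l,a)\le S(\hat a,a),\]
so $\Delta(a)\le0$. If $\rho(a)\rho(b)<1$, there is $c\in(k_b,a)$ with $\hat c=b$. By \eqref{eq:sign}, $Q(b,c)\ge Q(l,c)\ge Q(l,a)\ge m$. Thus
\[S(b,c)=\rho(b)Q(b,c)\ge\rho(b)m=Q(h,b)\ge Q(c,b),\]
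so $\Delta(c)\le0$. Both cases contradict the hypothesis.
\end{proof}

Because $S_1>0$, the system \eqref{eq:sys} can be solved backward as $x_t=B(k_{t+1},p_{t+1}+d_{t+1})$. The map $B$ is $C^1$ on its open domain by the implicit function theorem. The next lemma allows us to add or remove dividends near a periodic solution, whether or not it is hyperbolic.

\begin{lem}\label{lem:shadow}
Let $z$ be a periodic pure bubble solution with positive prices, and let the dividend sequences $d$ and $d'$ tend to zero geometrically. Suppose $y$ is a solution for $d$ with $y_t-z_t\to0$. Then there is a solution $y'$ for $d'$, defined for large $t$, such that $y_t'-y_t\to0$ geometrically.
\end{lem}

\begin{proof}
Let $n$ be the period, $Y_j=y_{nj}$, and $e_j=(d_{nj+1},\dots,d_{nj+n})$. Define $e_j'$ in the same way. Composing $n$ backward steps gives $Y_j=H(Y_{j+1},e_j)$, where $H$ is $C^1$ near $(z_0,0)$. Let $C=D_xH(z_0,0)$. Choose $\theta\in(0,1)$ such that $e_j,e_j'=o(\theta^j)$ and no eigenvalue of $C$ has modulus $1/\theta$.

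Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the eigenvalues of modulus below and above $1/\theta$. On sequences $(\eta_j)_{j\ge J}$ with norm $\|\eta\|=\sup_j\theta^{-j}|\eta_j|$, define
\[(\Gamma\eta)_j=\sum_{i\ge j}C^{i-j}\Pi_-\eta_i-\sum_{J\le i<j}C^{i-j}\Pi_+\eta_i,\]
where negative powers are taken on the range of $\Pi_+$. The operator $\Gamma$ is bounded uniformly in $J$, and $\xi=\Gamma\eta$ satisfies $\xi_j-C\xi_{j+1}=\eta_j$. Let
\[\Phi(\xi)_j=H(Y_{j+1}+\xi_{j+1},e_j')-H(Y_{j+1},e_j)-C\xi_{j+1}.\]
As $J\to\infty$, both $\|\Phi(0)\|$ and the Lipschitz constant of $\Phi$ on the unit ball tend to zero. For large $J$, then, $\Gamma\Phi$ is a contraction of the unit ball. Its fixed point satisfies $Y_j+\xi_j=H(Y_{j+1}+\xi_{j+1},e_j')$. Set $y_{nj}'=Y_j+\xi_j$ and fill in the other dates with $B$. Prices are positive for large $t$ because $y_t'-z_t\to0$.
\end{proof}

\begin{lem}\label{lem:unique}
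Suppose $\Delta>0$ on $(k_b,\infty)$ and $d_t\to0$ geometrically, where $d_t\equiv0$ is allowed. Then every regular equilibrium converges geometrically to $x^*$, and each $k_0$ has at most one regular equilibrium.
\end{lem}

\begin{proof}
\step{1}{Linearization at $x^*$.}
With $r$ as in \eqref{eq:Dprime}, the Jacobian of $B$ at $x^*$ is
\[L=\begin{bmatrix}(r-S_2)/S_1&1/S_1\\ r&1\end{bmatrix}.\]
Its characteristic polynomial $\chi$ satisfies $\chi(1)=-r/S_1<0$ and $\chi(-1)=\Delta'(k_b)/S_1\ge0$. So its eigenvalues satisfy $\lambda_1>1>\lambda_2\ge-1$. The right and left eigenvectors for $\lambda_1$, namely $v=(\lambda_1-1,r)$ and $u=((\lambda_1-1)S_1,1)$, are strictly positive.

\step{2}{A pure bubble solution $y$ on $t\ge T$ that converges to $x^*$ does so geometrically.}
Apply Lemma \ref{lem:set}(ii) to the pure bubble economy that starts at date $-n$ with capital $k_b$. This gives a solution $z^n$ comparable with $y$ at all $t\ge T$. Alternative (II) of Lemma \ref{lem:bound} would give $z^n$ more capital and a lower price than $y$ at late dates. So $z^n$ satisfies (I), with $X$ independent of $n$. By Lemma \ref{lem:entire}, any pointwise limit point of $(z^n)$ equals $x^*$ at all dates. Hence $y_t$ is comparable with $x^*$ for all $t\ge T$.

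For $\xi_t=y_t-x^*$, this implies $|u\cdot\xi_t|\ge c|\xi_t|$ with a constant $c>0$. Differentiability of $B$ gives $u\cdot\xi_t=\lambda_1u\cdot\xi_{t+1}+o(|\xi_{t+1}|)$. Since $\lambda_1>1$, it follows that $u\cdot\xi_t$, and hence $\xi_t$, tends to zero geometrically.

\step{3}{A regular equilibrium $x$ converges geometrically to $x^*$.}
For any $t_n\to\infty$, the shifted sequences $(x_{t_n+j})_j$ have a subsequence that converges pointwise to a solution of the kind in Lemma \ref{lem:entire}. Thus $x_t\to x^*$. Lemma \ref{lem:shadow} with $d'=0$ gives a pure bubble solution $y$ such that $y_t-x_t\to0$ geometrically. Now apply Step 2.

\step{4}{Uniqueness.}
Suppose $x\ne x'$ are regular equilibria with the same $k_0$, and let $\xi_t=x_t-x_t'$. By the remark after Lemma \ref{lem:order}, $x_t$ and $x_t'$ are not comparable for large $t$. In particular $\xi_t\ne0$. By the mean value theorem, $\xi_t=L_t\xi_{t+1}$ for large $t$, with matrices $L_t\to L$.

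Let $\zeta$ be a limit point of $\xi_t/|\xi_t|$. If $\zeta$ has a nonzero component along $v$ in the eigenbasis of $L$, then both coordinates of $L^j\zeta$ are nonzero and of the same sign for some $j$, because $\lambda_1>|\lambda_2|$. The same is then true of $\xi_{t-j}$ for arbitrarily large $t$, which contradicts incomparability. So every such $\zeta$ is an eigenvector for $\lambda_2$, and
\[|\xi_t|/|\xi_{t+1}|\to|\lambda_2|\le1.\]
Thus $\liminf_t|\xi_t|^{1/t}\ge1$, contrary to Step 3.
\end{proof}

We can now prove the theorem. Existence is Lemma \ref{lem:set}(i), and the equivalence of (c) and (d) is Lemma \ref{lem:cycle}.

Assume (d). By hypothesis and Theorem \ref{thm:elim}, there is a regular equilibrium. By Lemma \ref{lem:unique} it is the only regular one, and it converges geometrically to $x^*$. It satisfies \eqref{eq:open} for some $(a,\tau)$. The equilibria with $k_\tau>a$ form an open subset of $E$, and all of them are regular. So this equilibrium is an isolated point of the connected set $E$, and hence it is the only point. This proves (a) and (b).

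Next suppose that no equilibrium collapses, so that all are regular. Let $z$ be a two-cycle. Lemma \ref{lem:shadow}, applied with $y=z$, gives a solution for the actual dividends that is asymptotic to $z$. Lemma \ref{lem:set}(ii)--(iii) then gives an equilibrium $x$ with $x_t-z_t\to0$. The shifted cycle $(z_{t+1})$ gives a second, different equilibrium. Under (a) or (b) no equilibrium collapses, so each of them implies (c).

If the statements fail, $E$ is a compact connected metrizable space with more than one point, so it has the cardinality of the continuum.

Finally, we justify the remark after the theorem. Let $y$ be a non-collapsing equilibrium from $k_0$, and let $k_0'>k_0$. Lemma \ref{lem:set}(ii) gives an equilibrium $x$ from $k_0'$ that is always comparable with $y$. By Lemma \ref{lem:order}, $x_t\le y_t$ is impossible. So $x_t\ge y_t$ for all $t$, and $x$ does not collapse. \qed

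\subsection{Proof of Corollary \ref{cor:limit}}

Lemma \ref{lem:set}(ii) gives a pure bubble equilibrium $x^0$ that is always comparable with $x^*$. This excludes (II) in Lemma \ref{lem:bound}, so $x^0$ is regular. By the same lemma, every pure bubble equilibrium with $\liminf_tp_t>0$ is regular. Lemma \ref{lem:unique} gives the first claim.

For large $n$, the equilibrium $x^n$ is unique by Theorems \ref{thm:elim} and \ref{thm:main}, and it lies in a compact set $X\subset\R_{++}^2$ independent of $n$. Suppose $|x_{t_n}^n-x_{t_n}^0|$ stays bounded away from zero along a subsequence. We may assume that $t_n$ is constant or that $t_n\to\infty$. In the first case, any limit point of $(x^n)$ is a pure bubble equilibrium in $X$, and so equals $x^0$. In the second, Lemma \ref{lem:entire} applied to the shifted sequences gives $x_{t_n}^n\to x^*$, while $x_{t_n}^0\to x^*$. Both cases are contradictory. \qed

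\subsection{Proof of Proposition \ref{prop:div}}

Evaluate $S_1$ and $S_2$ at $(k_f,k_f)$.

(i) The hypothesis $G_d>R_f$ was used only to exclude (II). Under (II), $e_t\coloneqq\max\{k_f-k_t,0\}\to0$. Fix $\eta>0$ with $S_1+\eta<-S_2-\eta$. For large $t$ with $e_{t+1}>0$,
\[p_t\ge S(k_f-e_t,k_f-e_{t+1})\ge(-S_2-\eta)e_{t+1}-(S_1+\eta)e_t.\]
So for all large $t$ we have $e_{t+1}\le\mu e_t+Cp_t$, with constants $\mu\in(0,1)$ and $C>0$. Hence $\sum_te_t<\infty$, and $R_1\dotsb R_t=O(R_f^t)$. This makes $V_0$ infinite, which contradicts $V_0\le P_0$.

(ii) Let $k_0^*=k_0$ and $k_{t+1}^*=g(k_t^*,0)$. The map $g(\cdot,0)$ is increasing and crosses the diagonal only at $k_f$, from above, with slope $-S_1/S_2\in(0,1)$. So $k_t^*\to k_f$ geometrically, and $f'(k_1^*)\dotsb f'(k_t^*)\ge cR_f^t$ for some $c>0$. The solution on $0\le t\le N$ with $p_N=0$, constructed in Lemma \ref{lem:set}, satisfies $k_t\le k_t^*$ and $P_0=\sum_{t=1}^ND_t/(R_1\dotsb R_t)$. The terms are bounded by $D_t/(cR_f^t)$. By dominated convergence, any limit point as $N\to\infty$ is an equilibrium with $P_0=V_0$. \qed

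\subsection{Proof of Proposition \ref{prop:counter}}

\step{1}{Construction.}
Let $G=1$ and $K(R)=R^{-1/2}e^{-R/16}$. For a parameter $W>0$, let
\[f(k)=W+\int_0^kK^{-1}(x)\,dx.\]
Assumption \ref{a:f} holds. The wage is $W+\omega_0(k)$, where $\omega_0(k)=\int_{f'(k)}^\infty K(R)\,dR$ is positive and bounded. The derivative of $RK(R)$ is bounded below by a positive constant on $(0,7]$, is nonnegative on $[7,8]$, and lies in $(-1,0]$ on $[8,\infty)$.

Choose a smooth function $\sigma$ that is nondecreasing on $(0,1]$ and at least $1$ on $[1,\infty)$. Let it equal $-1$ near $0$, $3$ near $1/3$, $6$ on a neighborhood of $[1/2,3]$, and $1$ on $[5,\infty)$. Choose a smooth nondecreasing $\psi$ with $\psi=0$ on $(0,7]$ and $\psi'\ge1$ on $[8,\infty)$. Put
\[\Sigma(R)=\epsilon\sigma(R)+\psi(R)/R,\qquad Y(R)=R(K(R)+\Sigma(R)).\]
For small $\epsilon>0$, we have $Y'>0$, and $Y$ maps $(0,\infty)$ onto itself. Considering $R\le3$ and $R>3$ separately shows that
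\begin{equation}
R\Sigma(R)>\Sigma(1/R)\quad\text{for all }R>1.\label{eq:Sigma}
\end{equation}

Let $U=W\log c^y+v(c^o)$, where $v'=1/Y^{-1}$. Assumption \ref{a:U} holds because $U$ is separable, both terms have negative second derivatives, and both marginal utilities are infinite at zero. At the wage $W+\omega_0$, the first-order condition is
\begin{equation}
Rs=Y\bigl(R+R(\omega_0-s)/W\bigr).\label{eq:foc}
\end{equation}
Apply the implicit function theorem at $1/W=0$. As $W\to\infty$, we obtain $S(k,k')\to\Sigma(f'(k'))$ in $C^1$ on compact sets.

\step{2}{For large $W$, Assumption \ref{a:low} holds and there is no two-cycle.}
If $f'(k)\in[1,8]$, then $S(k,k)>0$ for large $W$ by uniform convergence. Also $Z(W,8)\to Y(8)>8K(8)$. So for large $W$ and all $k$ with $f'(k)>8$,
\[Z(\omega(k),f'(k))\ge Z(W,8)>8K(8)\ge kf'(k).\]
This gives Assumption \ref{a:low}.

Choose $\bar h>\max\{k_b,\sup\omega_0\}$ such that $\Sigma(f'(h))<0$ for $h\ge\bar h$. Suppose $S(\hat h,h)\ge0$ for such an $h$. Then $s\ge h>\omega_0$, and \eqref{eq:foc} gives $S(\hat h,h)<\Sigma(f'(h))<0$, a contradiction. Hence $\Delta>0$ on $[\bar h,\infty)$.

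On $[k_b,\bar h]$, the function $\Delta$ converges in $C^1$ to $R\Sigma(R)-\Sigma(1/R)$, where $R=1/f'(h)$. This limit is positive for $h>k_b$ by \eqref{eq:Sigma}, and it equals $6\epsilon(R-1)$ near $k_b$. Since $\Delta(k_b)=0$ for every $W$, we get $\Delta>0$ on $(k_b,\bar h]$ for large $W$.

\step{3}{For large $W$ there is a cycle of period three.}
Such a cycle solves $S(k_t,k_{t+1})=f'(k_t)S(k_{t-1},k_t)$, with indices modulo three. At $1/W=0$ these equations read $\Sigma(R_{t+1})=R_t\Sigma(R_t)$. They are solved by $(R_1,R_2,R_3)=(6,1/2,1/3)$, where $\Sigma$ takes the values $(\epsilon,6\epsilon,3\epsilon)$. Since $\Sigma$ is constant near these points, the Jacobian is diagonal and nonsingular. By the implicit function theorem the cycle persists, with positive prices, for large $W$.

Fix such a $W$. Lemma \ref{lem:shadow} gives a solution for $d_t=G_d^t$ that converges to the cycle. Relabel a late date $T$ as date $0$. The result is an equilibrium with $D_0=G_d^T$ and initial capital near the cycle. \qed

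\subsection{Proof of Proposition \ref{prop:CD}}

(i) The first claim is Proposition \ref{prop:suff}(iii). For $\alpha<1/3$, take $G=1$ and $f(k)=k^\alpha/\alpha$. Then $k_b=1$, and the steady-state wage is $\omega_b=(1-\alpha)/\alpha$. Because $\alpha<1/3$, we can choose $\bar s$ with $(1+\alpha)/(1-\alpha)<\bar s<\omega_b$. Let $U=\log c^y+v(c^o)$, where $v'(c)=(c/\bar s)^{-\gamma}/(\omega_b-\bar s)$ and $\gamma>1$. Saving solves
\[w-s=(\omega_b-\bar s)R^{\gamma-1}(s/\bar s)^\gamma.\]
Thus $s(\omega_b,1)=\bar s$, and $s(w,1)/w$ decreases in $w$. For $k\le1$,
\[Z(\omega(k),f'(k))\ge s(\omega(k),1)\ge\bar s\,\omega(k)/\omega_b>k^\alpha=kf'(k),\]
so Assumption \ref{a:low} holds. As $\gamma\to\infty$, we have $s_w\to0$ and $s_R\to-\bar s$ at $(\omega_b,1)$. By \eqref{eq:Dprime},
\[\Delta'(1)=2+(1-\alpha)(2s_w+2s_R+\bar s-1)\to1+\alpha-(1-\alpha)\bar s<0.\]
For large $\gamma$, Lemma \ref{lem:cycle} gives a two-cycle.

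(ii) Here $s(w,R)=w/(1+y)$ with $y=\beta^{-\varepsilon}R^{1-\varepsilon}$, and $\omega(k)=\frac{1-\alpha}\alpha kf'(k)$. Let $\varphi(R)=\log\frac{1+\alpha y}{1+y}$. Substituting into \eqref{eq:Dexp} and using $h/l=\rho^{2/(1-\alpha)}$, we find that $\Delta(h)>0$ if and only if
\begin{equation}
\varphi(G/\rho)-\varphi(G\rho)<\frac{1+\alpha}{1-\alpha}\log\rho.\label{eq:phi}
\end{equation}
We have
\[-\frac{d\varphi}{d\log R}=(1-\varepsilon)\frac{(1-\alpha)y}{(1+y)(1+\alpha y)}.\]
If $\varepsilon\ge1$, then \eqref{eq:phi} is immediate. If $\varepsilon<1$, this expression is at most $(1-\varepsilon)(1-\alpha)/(1+\sqrt\alpha)^2$, with equality only at $y=1/\sqrt\alpha$. Integrating over $\log R$ shows that \eqref{eq:CES} implies \eqref{eq:phi}.

If \eqref{eq:CES} fails, choose $\beta$ so that $y=1/\sqrt\alpha$ at $R=G$. Then \eqref{eq:phi} fails for $\rho$ near $1$. It remains to check Assumption \ref{a:low}. Since $R/(1+y)$ increases in $R$, the assumption amounts to $1/(1+y)>\alpha/(1-\alpha)$ at $R=G$, that is, to $\alpha<1/4$. This holds whenever \eqref{eq:CES} fails. Lemma \ref{lem:cycle} now gives a two-cycle. \qed

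\end{document}
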